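\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prb}{\mathsf{P}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
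\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Blind Signal Detection in Sparse Massive MIMO:\\ The Optimal Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K$ single-antenna users and a receiver with $N$ antennas, on a block-fading channel with coherence time $T$ whose angular-domain coefficients are nonzero with probability $\rho$. No terminal has channel state information. Zhang, Yuan, and Zhang showed that nearly $K(1-1/T)$ degrees of freedom (DoF) are achievable if the channel is very sparse and $N$ is of order $TK^3$. In this paper, we determine the optimal sum DoF exactly for all $N$, all $\rho$, and all $K\le T$. It is given by the expected sizes of two maximum matchings in the support of the channel. For arbitrary $K$, we show that their DoF is achievable with no upper limit on $K$ and for every $0<\rho<1$, and that a number of antennas linear in $K$ suffices over a wide range of $\rho$. We further give a closed form for the optimal DoF that is accurate to a factor $1+o(1)$ whenever $T$ and $N\rho$ are large, with no restriction on $K$. The converse bounds hold for all independent inputs, including those that vary with the signal-to-noise ratio.
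\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} massive multiple-input multiple-output (MIMO) receiver with $N$ antennas can separate $K\le N$ users if it knows the channel. When the channel is redrawn every $T$ symbols and is not known in advance, part of this gain is lost. Under rich scattering, the optimal number of degrees of freedom (DoF) is $M(1-M/T)$ with $M=\min\{K,N,\lfloor T/2\rfloor\}$ \cite{Zheng02,Ngo20}, and pilots attain it \cite{Hassibi03}. The DoF therefore never exceeds $T/4$, however large the array is. For two users, the whole DoF region is known \cite{Ngo18}.

The channel of a large array is often sparse in the angular domain, and compressed sensing can then shorten the training phase \cite{Bajwa10}. Zhang, Yuan, and Zhang \cite{Zhang18} showed that blind detection gains much more. Let $\rho$ be the fraction of nonzero coefficients. Building on a stability theorem for dictionary learning \cite{Gribonval15}, their Theorem~1 states that
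\begin{equation}\label{eq:zyz}
\DoF\ge(1-e^{-\eta})K\Big(1-\frac1T\Big)\quad\text{if}\quad \rho\lesssim\frac1K\sqrt{\frac{T}{\log K}},\quad K\lesssim T^2,\quad N\gtrsim TK^3+\eta K^2 .
\end{equation}
The only upper bound given there is the coherent value $K$. Later work has developed the receiver algorithms \cite{Liu18,Yan19,Xue20}. Exact DoF results are available for two other sparse models, both with a single transmitter: the frequency-selective channel with sparse delays \cite{Kannu10}, and the MIMO channel with a fixed number of paths at continuous angles \cite{Xiong26}. To our knowledge, the optimal DoF of the multiuser channel of \cite{Zhang18} has remained open.

Results on dictionary learning suggest that $TK^3$ antennas are far too many. For $K\le T$, a number of well-spread samples linear in $K$ identifies a noiseless factorization with a fixed fraction of zeros \cite{Cohen18}. Local identifiability is a rigidity property of the support \cite{Sitharam16}. For $K>T$, the nonrigorous replica method predicts recovery once $N(1-K\rho/T)>K$ \cite{Sakata13}. These works take the matrix that plays the role of the signal as given. They do not bound the capacity, because the users may choose signals that are nearly dependent at many different scales.

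In this paper, \emph{we determine the optimal DoF exactly for every $N$, every $\rho$, and every $K\le T$} (Theorem~\ref{th:exact}). For arbitrary $K$, \emph{we obtain the DoF in \eqref{eq:zyz} without the conditions on $\rho$ and $K$, and we replace $TK^3+\eta K^2$ by $4\eta K$ over a wide range of $\rho$} (Theorem~\ref{th:finite}). Finally, \emph{we find the optimal DoF up to a factor $1+o(1)$ for all $K$ as $T$ and $N\rho$ grow} (Theorem~\ref{th:large}). For $K>T$ and a fixed $T$, our bounds do not always coincide, and the exact value in that case is left open.

\subsection{Organization}
Section II describes the model. Section III reduces both the converse and the achievability to linear algebra. Section IV states and proves the three theorems, and Section V concludes.

\subsection{Notation}
We write $\cI_K=\{1,\dots,K\}$ and $x^+=\max\{x,0\}$. Logarithms are natural. The $k$th row of $\bX$ is the row vector $\bx_k$, and similarly for other matrices. For $\cA\subseteq\cI_K$, $\bX_\cA$ consists of the rows indexed by $\cA$, and
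\[
\bG_\cA=\bI+\bX_\cA^\h\bX_\cA,\qquad q_\cA=\det\bG_\cA .
\]
Note that $q_{\cA\cup k}/q_\cA=1+\bx_k\bG_\cA^{-1}\bx_k^\h$ for $k\notin\cA$. The maximum of a function $p$ on the closed unit polydisc is $\|p\|$. Unless stated otherwise, $O(\cdot)$ and $o(\cdot)$ refer to the signal-to-noise ratio (SNR) $P\to\infty$, with constants that depend only on the channel law and its dimensions. For scalars or Hermitian matrices, $\bA\lesssim\bB$ means $\bA\preceq O(1)\bB$. We write $a\sim b$ if $a/b\to1$.

\section{System Model}
\subsection{Sparse Channel Modeling}
Let $\bH\in\C^{N\times K}$ be the channel in the angular domain. We call its rows \emph{bins}. Each entry belongs to the support $\cS$ independently with probability $\rho\in(0,1]$. The entries on $\cS$ are independent and identically distributed, with a bounded density on $\C$ and a finite second moment. This includes the Bernoulli--Gaussian channel simulated in \cite{Zhang18}. It also allows magnitudes that are bounded above and below, as assumed in the analysis there. We denote by $\cS_n\subseteq\cI_K$ the set of users heard in bin $n$, and we put $s_n=|\cS_n|$.

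Regard $\cS$ as a bipartite graph between bins and users. For $\cA\subseteq\cI_K$, let $\mu(\cA)$ be the size of a maximum matching between the users in $\cA$ and the bins. Let $\mu_j(\cA)$ be the same quantity when only the bins that do \emph{not} hear user $j$ may be used. These numbers bound the ranks of the corresponding submatrices of any matrix supported on $\cS$, with equality for a generic one \cite{Edmonds67}. Define
\[
\nu_M=\E\,\mu(\cI_M),\qquad \nu'_M=\E\,\mu_1(\cI_M),\qquad \nu_0=\nu_0'=0 .
\]
By symmetry, $\E\mu(\cA)=\nu_{|\cA|}$ and $\E\mu_j(\cA)=\nu'_{|\cA|}$ for $j\in\cA$.

\subsection{Signal Model}
In each block the receiver observes
\begin{equation}\label{eq:model}
\bY=\bH\bX+\bW,
\end{equation}
where $\bX\in\C^{K\times T}$ is the transmitted signal and $\bW$ has independent $\mathcal{CN}(0,1)$ entries. The channel is redrawn in every block, and no terminal knows $\bH$ or $\cS$. The users encode separately, so the sum capacity is
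\[
C(P)=\frac1T\sup I(\bX;\bY),
\]
where the supremum is over independent rows with $\E\|\bx_k\|^2\le TP$. Time sharing with power control replaces $C$ by its concave envelope, which does not affect our bounds. An inequality $\DoF\ge d$ refers to the lower limit of $C(P)/\log P$, and $\DoF\le d$ refers to the upper limit.

\section{Capacity Bounds}
\subsection{Preliminaries}
We use the following standard property of polynomials.

\begin{lemma}\label{le:poly}
Let $p\not\equiv0$ be a sum of a bounded number of squared moduli of complex polynomials of bounded degree. Let the entries of $\bz$ be independent, with fixed laws that have bounded densities and finite second moments. Then $\E\log p(\bz)\ge\log\|p\|-O(1)$, uniformly in the coefficients. Moreover, $p\le R^{O(1)}\|p\|$ on the ball of radius $R\ge2$.
\end{lemma}
\begin{proof}
By the equivalence of norms, $\|p\|$ is comparable to the squared modulus of the largest coefficient. This gives the second claim. For the first, it suffices to treat one polynomial. In one variable, write it as $a\prod_i(z-\zeta_i)$. Its coefficients are $O(|a|\prod_i\max\{1,|\zeta_i|\})$. The assumptions on $z$ give $\E\log|z-\zeta|\ge\log\max\{1,|\zeta|\}-O(1)$ uniformly in $\zeta$. This proves the claim in one variable, and induction on the number of variables completes the proof.
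\end{proof}

\subsection{Capacity Upper Bound}
We first split an arbitrary input into a few classes, each of which is spread out inside an ellipsoid. The idea is related to the Forster decomposition of \cite{DKT21}. Put $Q_0=TP\log P$.

\begin{lemma}\label{le:class}
Let $\E\|\bx\|^2\le TP$. Then $\C^T$ can be partitioned into an exceptional set of probability at most $2/\log P$ and $\exp(O(\sqrt{\log P}))$ classes with the following property. For each class there is a matrix $\mathbf 0\prec\bS\preceq2Q_0\bI$ such that $\bx\bS^{-1}\bx^\h\le1$ on the class and, for every $\bG\succeq\bI$,
\begin{equation}\label{eq:spread}
\E\big[\log(1+\bx\bG^{-1}\bx^\h)\,\big|\,\text{class}\big]\ge\log(1+\tr\bS\bG^{-1})-O(\sqrt{\log P}).
\end{equation}
\end{lemma}
\begin{proof}
Put the set $\|\bx\|^2>Q_0$ into the exceptional set, and let $\kappa=(\log P)^{-1/2}$. Let $\mathcal R$ be the set not yet assigned, and let $\mathcal E_{\bS}=\{\bx:\bx\bS^{-1}\bx^\h\le1\}$. Among all $\bS\succeq\bI$, choose one that maximizes $\Prb(\mathcal R\cap\mathcal E_{\bS})(\det\bS)^{-\kappa}$ to within a factor of two. Take $\mathcal R\cap\mathcal E_{\bS}$ as the next class. Comparison with $Q_0\bI$ shows that its probability is at least $\frac12Q_0^{-\kappa T}\Prb(\mathcal R)$. Hence $\Prb(\mathcal R)\le1/\log P$ after $\exp(O(\sqrt{\log P}))$ steps. We then add $\mathcal R$ to the exceptional set.

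Fix a class, a column vector $\bv$ with $\|\bv\|\le1$, and $\tau\ge1$. The points of the class with $|\bx\bv|^2\le\tau$ lie in $\mathcal E_{\bS'}$, where $(\bS')^{-1}=\frac12(\bS^{-1}+\bv\bv^\h/\tau)\preceq\bI$. By the choice of $\bS$, their conditional probability is at most
\[
2\Big(\frac{\det\bS'}{\det\bS}\Big)^{\kappa}=2\Big(\frac{2^T\tau}{\tau+\bv^\h\bS\bv}\Big)^{\kappa}.
\]
Integration over $\log\tau$ gives $\E[\log(1+|\bx\bv|^2)\mid\text{class}]\ge\log(1+\bv^\h\bS\bv)-O(1/\kappa)$. Taking for $\bv$ the column of $\bG^{-1/2}$ with the largest $\bv^\h\bS\bv$ proves \eqref{eq:spread}. Finally, replace $\bS$ by $2(\bS^{-1}+\bI/Q_0)^{-1}$. The new matrix is at most $2\bS$ and at most $2Q_0\bI$, and its ellipsoid still contains the class.
\end{proof}

The next lemma linearizes the channel. Given $\bH$, $\bX$, and $\cS$, define a seminorm on $\bD\in\C^{K\times T}$ by
\begin{equation}\label{eq:seminorm}
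\|\bD\|_\cS^2=\sum_{n=1}^N(\bh_n\bD)\,\bG_{\cS_n}^{-1}\,(\bh_n\bD)^\h .
\end{equation}
It measures the part of a perturbation $\bD$ of the signal that cannot be explained by a perturbation of the channel. Given also $\bS_1,\dots,\bS_K$, substitute $\bd_k=\mathbf u_k\bS_k^{1/2}$. Let $\mathbf F_\cS$ be the matrix of \eqref{eq:seminorm} as a Hermitian form in $(\mathbf u_1,\dots,\mathbf u_K)$, and put $\Phi_\cS=\log\det(\bI+\mathbf F_\cS)$.

\begin{lemma}\label{le:upper}
For every large $P$ there are a number $Q=P^{1+o(1)}$, matrices $\bS_k\succ\mathbf 0$, and a deterministic $\bX$, and for each $\cS$ there is a matrix $\bH$ supported on $\cS$ with entries of modulus at most one, such that the following hold.
\begin{enumerate}
\item[(a)] $\bS_k\preceq Q\bI$ for all $k$, and $\bG_{\cI_K}\preceq Q\bI$.
\item[(b)] For $\omega\in[0,1]^K$, let $\bG(\omega)=\bI+\sum_k\omega_k\bx_k^\h\bx_k$, and let $\omega^k$ be $\omega$ with its $k$th entry set to zero. Then, uniformly in $\omega$,
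\[
\omega_k\bS_k\lesssim\frac{\det\bG(\omega)}{\det\bG(\omega^k)}\,\bG(\omega^k).
\]
\item[(c)] $TC(P)\le\E_\cS\,\Phi_\cS+o(\log P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an input within one nat of the supremum, and apply Lemma~\ref{le:class} to each user. Reveal $\cS$ and the class labels to the receiver. This costs $O(\sqrt{\log P})$, and the users remain independent given the labels. The event that some user is exceptional has probability $\pi=O(1/\log P)$. By the Gaussian bound on entropy, it contributes at most $\pi NT\log(1+O(P)/\pi)=O(1)$. We may therefore condition on the best tuple of classes, with matrices $\bS_1,\dots,\bS_K$. Write $\bx_k=\bg_k\bS_k^{1/2}$, so that $\|\bg_k\|\le1$, and put $Q=3KTQ_0$.

\emph{Output entropy.} Fix $\cS$. Let $\bz\in\C^a$ collect the $\bg_k$ and the entries of $\bH$ on $\cS$. Let $\bJ$ be the complex Jacobian of $\bz\mapsto\bH\bX$, and let $p_\cS=\det(\bI+\bJ\bJ^\h)$. By the Cauchy--Binet formula, $p_\cS$ and $q_\cA$ have the form required in Lemma~\ref{le:poly}. We bound the volume occupied by $\bY$ in terms of $p_\cS$, in the spirit of Yomdin's entropy estimates \cite{Yomdin04}.

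The map $\psi(\bz,\bW)=\bH\bX+\bW$ is a holomorphic submersion whose real Jacobian is $p_\cS$. Its fibers are closed complex submanifolds of dimension $a$. Lelong's inequality \cite{Chirka89} states that such a submanifold has, within the unit ball about any of its points, at least the volume of the unit ball of $\C^a$. Let $B_R$ be the ball of radius $R=\log P$. The coarea formula and Lemma~\ref{le:poly} give
\[
\operatorname{vol}\psi(B_R)\lesssim\int_{B_{R+1}}p_\cS\le R^{O(1)}\|p_\cS\| .
\]
The pair $(\bz,\bW)$ lies outside $B_R$ with probability $O(R^{-2})$. As above, this event contributes $O(1)$ to the entropy. Hence $h(\bY)\le\log\|p_\cS\|+O(\log\log P)$.

\emph{Conditional entropy.} Given $\bX$, the rows of $\bY$ are independent. Row $n$ is a vector of independent channel and noise entries multiplied by the matrix obtained by stacking $\bX_{\cS_n}$ and $\bI$. Some $T\times T$ minor of this matrix has squared modulus $\gtrsim q_{\cS_n}$. Conditioning on the entries that multiply the remaining rows gives $h(\bY|\bX)\ge\sum_n\E\log q_{\cS_n}-O(1)$.

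Now replace the $\bg_k$, one at a time, by independent vectors that are uniform on the unit polydisc. By \eqref{eq:spread} and Jensen's inequality, each replacement increases $\E\log q_\cA$ by at most $O(\sqrt{\log P})$. Lemma~\ref{le:poly} then yields $\E\log q_\cA\ge\log\|q_\cA\|-O(\sqrt{\log P})$ for the original input. Thus
\begin{equation}\label{eq:normbound}
TC(P)\le\E_\cS\Big[\log\|p_\cS\|-\sum_n\log\|q_{\cS_n}\|\Big]+o(\log P).
\end{equation}

\emph{Choice of a point.} Regard all the $p_\cS$ and $q_\cA$ as functions of the $\bg_k$ and of a full $N\times K$ matrix, where $p_\cS$ ignores the entries outside $\cS$. On the unit polydisc, each of the finitely many functions $\log(\|p_\cS\|/p_\cS)$ and $\log(\|q_\cA\|/q_\cA)$ is nonnegative and has mean $O(1)$. So there is a point at which all of them are $O(1)$. This point defines $\bX$ and the matrices $\bH$, and (a) holds. Splitting $\bJ$ into its channel columns and its signal columns gives
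\[
p_\cS=\det(\bI+\mathbf F_\cS)\prod_nq_{\cS_n},
\]
so (c) follows from \eqref{eq:normbound}.

Since $\det\bG(\omega)$ is affine in each $\omega_k$, it is a convex combination of the $q_\cA$. At the chosen point it is therefore within a constant factor of its maximum. Varying $\bg_k$ alone shows that
\[
1+\omega_k\,\bg\bS_k^{1/2}\bG(\omega^k)^{-1}\bS_k^{1/2}\bg^\h\lesssim\det\bG(\omega)/\det\bG(\omega^k)
\]
for every unit vector $\bg$. This is (b).
\end{proof}

\subsection{Capacity Lower Bound}
The lower bound follows the Jacobian method of \cite{Koliander13,Xiong26}. It also uses the observation of \cite{Kannu10} that a discrete support costs no DoF. Let only $M\le K$ users transmit, and restrict $\cS$ to them. For $\bH$ supported on $\cS$ and $\bX\in\C^{M\times T}$, consider the linear map
\begin{equation}\label{eq:rigid}
\bD\longmapsto\big(\bh_n\bD\ \bmod\ \spn\bX_{\cS_n}\big)_{n\in\cI_N},\qquad \bD\in\C^{M\times T}.
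\end{equation}
This is essentially the rigidity matrix of \cite{Sitharam16}. Define
\begin{equation}\label{eq:r}
r_M(\cS)=\max_{\bH,\bX}\Big\{\text{rank of \eqref{eq:rigid}}-\sum_n\big(\min\{s_n,T\}-\rank\bX_{\cS_n}\big)\Big\}.
\end{equation}

\begin{lemma}\label{le:lower}
Independent Gaussian inputs of $M$ users achieve $\DoF\ge\E\,r_M(\cS)/T$.
\end{lemma}
\begin{proof}
Let the entries of $\bX$ be independent $\mathcal{CN}(0,P)$. We have $I(\bX;\bY)\ge I(\bX;\bY|\cS)-NK\log2$, so fix $\cS$. The Jacobian of $(\bH,\bX)\mapsto\bH\bX$ has rank equal to the rank of \eqref{eq:rigid} plus $\sum_n\rank\bX_{\cS_n}$. Its maximal rank is therefore $d=r_M(\cS)+\sum_n\min\{s_n,T\}$.

Choose a $d\times d$ minor that is not identically zero, and condition on the variables that it does not select. The selected entries of $\bH\bX/\sqrt P$ then form a quadratic map of $d$ variables. By B\'ezout's theorem, every point has at most $2^d$ regular preimages. The change-of-variables formula and Lemma~\ref{le:poly} show that these entries have entropy at least $-O(1)$. The other entries of $\bY$ have at least the entropy of their noise, so $h(\bY)\ge d\log P-O(1)$. The Gaussian bound gives $h(\bY|\bX)\le\sum_n\min\{s_n,T\}\log P+O(1)$. Subtracting proves the lemma.
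\end{proof}

\section{DoF Analysis}
\subsection{Heuristics}
Suppose that $M\le T$ users transmit. In the $T-M$ time directions outside the row space of $\bX$, the receiver sees the whole channel matrix and resolves $\nu_M$ streams. In the direction of $\bx_j$, a change of the signal is indistinguishable from a change of the channel in every bin that hears user $j$. Only the other bins are useful there, and they resolve $\nu'_M$ streams. This suggests the DoF
\begin{equation}\label{eq:dM}
d(M)=\Big(1-\frac MT\Big)\nu_M+\frac MT\,\nu'_M .
\end{equation}
If $M>T$, each bin supplies about $T-M\rho$ equations for about $MT$ unknowns. The two counts balance at $M=NT/(T+N\rho)$. The work below is to show that these counts are attained and that no other input does better.

\subsection{Main Results}
\begin{theorem}\label{th:exact}
Let $d^\star=\max_{1\le M\le\min\{K,T\}}d(M)$. For all $N$, $K$, $T$, and $\rho$,
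\[
d^\star\le\DoF\le\max\{d^\star,\nu_K'\}.
\]
In particular, $\DoF=d^\star$ whenever $K\le T$, and also whenever $N(1-\rho)\le d^\star$.
\end{theorem}

\emph{Remark 1}: For $\rho=1$ we have $\nu_M=\min\{M,N\}$ and $\nu'_M=0$, which recovers the formula of \cite{Zheng02}. The two-sided bound uses only the symmetry of the law of $\cS$ among the users. It therefore also holds when, for example, each user occupies a fixed number of random bins.

\emph{Remark 2}: The theorem gives the exact cost of the sparsity-pattern collisions discussed in \cite{Zhang18}. Fix $2\le K\le T$ and $\rho<1$, and let $N\to\infty$. Then
\[
K\Big(1-\frac1T\Big)-\DoF\sim\frac{K(K-1)}{T}\,(1-\rho+\rho^2)^N .
\]
Indeed, $M=K$ is optimal for large $N$, and $(1-\rho+\rho^2)^N$ is the probability that every bin hearing one given user also hears another given user. Every other violation of Hall's condition is exponentially less likely.

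\begin{theorem}\label{th:finite}
Let $K,T\ge2$ and $T_0=\min\{K,T\}$. Let $B$ be binomial with parameters $(K,\rho)$, and put $\gamma=\E[\mathbf 1\{B\ge1\}(T_0-B)^+]/(T_0-1)$. Then, for every $N$,
\[
\big(1-e^{-N\gamma/K}\big)K\Big(1-\frac1T\Big)\le\DoF\le\big(1-(1-\rho)^N\big)K\Big(1-\frac1T\Big).
\]
\end{theorem}

\emph{Remark 3}: Since $\gamma>0$ for all $\rho<1$, the DoF in \eqref{eq:zyz} is achieved as soon as $N\ge\eta K/\gamma$, with no further condition on $K$, $T$, or $\rho$. From $\E[B\mid B\ge1]\le1+(K-1)\rho$ we get
\begin{equation}\label{eq:gamma}
\gamma\ge\frac12\min\{1,K\rho\}\Big(1-\frac{(K-1)\rho}{T_0-1}\Big).
\end{equation}
So $N\ge4\eta\max\{K,1/\rho\}$ suffices whenever $(K-1)\rho\le(T_0-1)/2$. For fixed $\eta$ this order is optimal. The term $K$ is needed because $\DoF\le N$, and the term $1/\rho$ is needed by the upper bound of the theorem. That bound also shows that $K(1-1/T)$ cannot be exceeded.

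To state the last result, put $b=N(1-\rho)$ and $\alpha=N\rho/T$. For $\rho<1$ and real $M\ge T/\rho$, let
\[
\Lambda(M)=T\log\frac{T}{M\rho}+(M-T)\log\frac{M-T}{M(1-\rho)},
\]
and let $M^\circ>T/\rho$ be the unique solution of $\Lambda(M^\circ)=\log(1+\alpha)$.

\begin{theorem}\label{th:large}
Along any sequence of parameters with $T\to\infty$ and $N\rho\to\infty$, we have $\DoF=(1+o(1))\bar d$, where $M^\star=\min\{K,N,(T+b)/2\}$ and
\[
\bar d=\begin{cases}
M^\star\Big(1-\dfrac{(M^\star-b)^+}{T}\Big), & b\le T,\\[2mm]
\min\Big\{K,\ \Big(\dfrac1N+\dfrac1{M^\circ}\Big)^{-1}\Big\}, & b>T .
\end{cases}
\]
\end{theorem}

\emph{Remark 4}: If $\log N=o(T)$, then $M^\circ\sim T/\rho$, and the second case becomes
\[
\DoF\sim\min\Big\{K,\ \frac{NT}{T+N\rho}\Big\}.
\]
Sparsity thus raises the ceiling on the DoF from $T/4$ to $T/\rho$. For $K>T$, the value $K$ is reached at $N(1-K\rho/T)=K$. This is the threshold predicted for dictionary learning in \cite{Sakata13}.

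\subsection{Proof of Theorem \ref{th:exact}}
For the lower bound, take $\bX=[\bI_M,\mathbf 0]$ and a generic $\bH$ in \eqref{eq:r}. The map \eqref{eq:rigid} acts separately on the columns of $\bD$. Column $j\le M$ contributes rank $\mu_j(\cI_M)$, and every other column contributes $\mu(\cI_M)$. Lemma~\ref{le:lower} gives $\DoF\ge d(M)$. The last assertion of the theorem follows from the two bounds, because $\nu'_K\le N(1-\rho)$, and because $\nu'_K\le d(K)$ when $K\le T$.

For the upper bound, we estimate $\Phi_\cS$ in Lemma~\ref{le:upper}. We scale each user down until its signal is explained by the others, and we count the information above and below this common level separately.

\emph{Step 1: Rescaling.} Let $a_k^2=q_{\cI_K}/q_{\cI_K\setminus k}\in[1,Q]$ and $\bA=\operatorname{diag}\{a_1,\dots,a_K\}$. Put $\bX'=\bA^{-1}\bX$ and $\bG'=\bI+\bX'^\h\bX'$. We claim that
\begin{align}
\bS_k&\lesssim a_k^2\,\bG'\quad\text{for all }k,\label{eq:core}\\
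\tfrac{1}{2K+1}\bI&\preceq\bX'_\cA\bG'^{-1}\bX_\cA'^\h\preceq\bI\quad\text{if $a_k^2\ge2K$ for all }k\in\cA.\label{eq:indep}
\end{align}
Let $\bB=\bI+\bX\bX^\h$ and $\bB'=\bI+\bX'\bX'^\h=\bA^{-1}(\bA^2-\bI+\bB)\bA^{-1}$. By Cramer's rule, $\bA\bB^{-1}\bA$ has unit diagonal. Hence $\bB\succeq\bA^2/K$, and
\[
(1+1/K)\bI-\bA^{-2}\preceq\bB'\preceq(K+1)\bA^{-1}\bB\bA^{-1}.
\]
The right inequality gives $(\bB'^{-1})_{kk}\ge1/(K+1)$. With $\omega_j=a_j^{-2}$ for all $j$, this says that $\det\bG(\omega)/\det\bG(\omega^k)\le K+1$. So \eqref{eq:core} follows from Lemma~\ref{le:upper}(b). The left inequality gives \eqref{eq:indep}, because $\bX'\bG'^{-1}\bX'^\h=\bI-\bB'^{-1}$.

\emph{Step 2: A covering problem.} Let $\bG'$ have eigenvalues $\lambda_i\in[1,Q]$ and orthonormal eigenvectors $\bv_i$. Give a row vector $\by$ the coordinates $\by(i)=\by\bv_i/\sqrt{\lambda_i}$, so that $\by\bG'^{-1}\by^\h=\sum_i|\by(i)|^2$. Put $c_i=\sqrt{Q/\lambda_i}$. Since $\|\bx_j\|^2\le Q$,
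\begin{equation}\label{eq:xcoord}
|\bx_j'(i)|\le c_i/a_j .
\end{equation}
For $u\ge1$, define the box
\[
\cB(u)=\big\{\bD:\ |\bd_k(i)|\le\min\{a_k,c_i,u\}\text{ for all }k,i\big\}.
\]
By \eqref{eq:core} and Lemma~\ref{le:upper}(a), the unit ball in the variables $(\mathbf u_k)$ corresponds to a subset of $O(1)\cB(\sqrt Q)$.

Call $\bD$ \emph{negligible} if $\|\bD\|_\cS=O(1)$. Suppose that every element of $O(1)\cB(\sqrt Q)$ is a negligible matrix plus a member of a fixed list of $\mathcal N$ matrices. Then the unit ball is covered by $\mathcal N$ translates of an ellipsoid of volume $O(e^{-\Phi_\cS})$, so
\begin{equation}\label{eq:cover}
\Phi_\cS\le\log\mathcal N+O(1).
\end{equation}
The following matrices are negligible, where $\bm\beta\in\C^K$ is a column vector:
\begin{enumerate}
\item[(i)] matrices with bounded entries, since $\bG_{\cS_n}\succeq\bI$;
\item[(ii)] $\bm\beta\by$ for any row $\by$, if $\bH\bm\beta=\mathbf 0$;
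\item[(iii)] $\bm\beta\bx_j$, if $\bm\beta$ is bounded and $\bh_n\bm\beta=0$ whenever $j\notin\cS_n$. This is because $\bx_j\bG_{\cS_n}^{-1}\bx_j^\h\le1$ for $j\in\cS_n$.
\end{enumerate}

\emph{Step 3: From $\cB(\sqrt Q)$ to $\cB(1)$.} The numbers $1$, $\sqrt Q$, $a_k$, and $c_i$ cut $[1,\sqrt Q]$ into a bounded number of \emph{layers} $[u',u]$. For one layer, put
\[
\cA=\{k:a_k\ge u\},\quad \cJ=\{i:c_i\ge u\},\quad M=|\cA|,\quad t=|\cJ| .
\]
These sets do not depend on $\cS$. Let $L_0\ge\sqrt{2K}$ be a sufficiently large constant. If $u/u'<L_0$, then $\cB(u)\subseteq L_0\cB(u')$ and there is nothing to do. Otherwise we call the layer \emph{thick}. We claim that a thick layer has $M\le t$, and that every $\bD\in O(1)\cB(u)$ is the sum of a negligible matrix, an element of $O(1)\cB(u')$, and a member of a fixed list of size $O((u/u')^{2\ell})$, where
\begin{equation}\label{eq:ell}
\ell=(t-M)\mu(\cA)+\sum_{j\in\cA}\mu_j(\cA).
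\end{equation}

The coordinates of $\bD$ outside $\cA\times\cJ$ already form an element of $O(1)\cB(u')$. For $j\in\cA$, let $\mathbf b_j$ be the restriction of $\bx'_j$ to the coordinates in $\cJ$. By \eqref{eq:xcoord}, the discarded coordinates are at most $1/L_0$. By \eqref{eq:indep}, the matrix with rows $\mathbf b_j$ therefore has $M$ singular values bounded above and away from zero. In particular, $M\le t$. Complete these rows to a basis of $\C^\cJ$ by $t-M$ orthonormal rows that are orthogonal to them. The block $\cA\times\cJ$ of $\bD$ is then a sum of terms $u\bm\beta\mathbf b$, one for each basis row $\mathbf b$, with bounded $\bm\beta\in\C^\cA$.

Split each $\bm\beta$ orthogonally as $\bm\beta^0+\bm\beta^1$. For an added row, $\bm\beta^0$ is the projection onto $\{\bm\beta\in\C^\cA:\bH\bm\beta=\mathbf 0\}$, so $u\bm\beta^0\mathbf b$ is negligible by (ii). For $\mathbf b_j$, it is the projection onto $\{\bm\beta\in\C^\cA:\bh_n\bm\beta=0\text{ whenever }j\notin\cS_n\}$, and
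\[
u\bm\beta^0\mathbf b_j=(u/a_j)\bm\beta^0\bx_j-u\bm\beta^0(\bx'_j-\mathbf b_j).
\]
The first term is negligible by (iii), since $u\le a_j$. The second has coordinates $O(c_i)$ on $\cA\times\cJ^c$ by \eqref{eq:xcoord} and vanishes elsewhere, so it lies in $O(1)\cB(u')$. The vectors $\bm\beta^1$ range over subspaces of total dimension at most $\ell$. Quantize them with precision $u'/u$. The quantization error contributes an element of $O(1)\cB(u')$, which proves the claim.

\emph{Step 4: The box $\cB(1)$.} We use the following fact. If $\bG=\bI+\sum_i\bx_i'^\h\bx_i'$ for some set of users and $\by\bG^{-1}\by^\h=O(1)$, then $\by$ is a bounded combination of these $\bx'_i$ plus a bounded vector. To see this, expand $\by=(\by\bG^{-1})\bG$. Consequently, every $\bD\in O(1)\cB(1)$ equals $\sum_{j=1}^K\bm\beta_j\bx_j'$ plus a negligible matrix, with bounded $\bm\beta_j\in\C^K$. Put
\[
\delta_j^2=1+\bx'_j\Big(\bI+\sum_{i<j}\bx_i'^\h\bx_i'\Big)^{-1}\bx_j'^\h,\qquad\text{so that}\qquad\prod_j\delta_j^2=\det\bG'.
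\]
Process $j=K,\dots,1$ in turn. Split $\bm\beta_j=\bm\beta_j^0+\bm\beta_j^1$ as in Step 3, now with $\cA=\cI_K$. The term $\bm\beta_j^0\bx_j'$ is negligible by (iii). Quantize $\bm\beta_j^1$ with precision $1/\delta_j$, which takes $O(\delta_j^{2\mu_j(\cI_K)})$ points. The error is a bounded column times $\bx_j'/\delta_j$. By the fact above, it can be absorbed into the $\bm\beta_i$ with $i<j$ and a negligible matrix. The expected logarithm of the size of the resulting list is at most $\nu'_K\log\det\bG'+O(1)$.

\emph{Step 5: Averaging.} We have
\[
\log\det\bG'=\sum_i2\log\frac{\sqrt Q}{c_i}=\sum_{\text{layers}}(T-t)\,2\log\frac{u}{u'} .
\]
Combining this with \eqref{eq:cover} and \eqref{eq:ell} gives
\[
\E\,\Phi_\cS\le\sum_{\text{thick layers}}\big[(t-M)\nu_M+M\nu'_M+(T-t)\nu'_K\big]\,2\log\frac u{u'}+O(1).
\]
The bracket is affine in $t\in[M,T]$. At $t=T$ it equals $Td(M)$, where $d(0)=0$. At $t=M$ it is at most $T\nu'_K$, since $\nu_M'\le\nu_K'$. The factors $2\log(u/u')$ add up to at most $\log Q$. Lemma~\ref{le:upper}(c) completes the proof.\hfill$\square$

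\subsection{Proof of Theorem \ref{th:finite}}
For the upper bound, split $\bW$ into $K$ independent parts, and let the receiver observe each user separately with one of these parts as noise. This gives $K$ independent single-user channels. By Theorem~\ref{th:exact}, each has DoF $(1-(1-\rho)^N)(1-1/T)$.

For the lower bound, fix $\bX\in\C^{K\times T}$ such that any $T_0$ rows are linearly independent. Then the sum in \eqref{eq:r} vanishes. Assign each nonempty bin $n$ to a uniformly chosen user $k\in\cS_n$, and let $\bh_n$ be the $k$th unit vector. The rank of \eqref{eq:rigid} is then $\sum_k(T-1-\dim Z_k)$. Here $Z_k$ is the intersection, inside $\C^T/\spn\bx_k$, of the images of $\spn\bX_{\cS_n}$ over the bins assigned to $k$.

Reveal the bins one at a time. A bin has size $s\ge1$ and is assigned to $k$ with probability $\Prb(B=s)/K$. Suppose that this happens with $s\le T_0$. We may generate $\cS_n\setminus k$ by first drawing $T_0-1$ of the other users and then drawing $s-1$ of those. The rows of the $T_0-1$ users, completed by $T-T_0$ further vectors, form a basis of $\C^T/\spn\bx_k$. In this basis, choose $\dim Z_k$ coordinates onto which the current $Z_k$ projects injectively. The dimension of the new $Z_k$ is at most the number of chosen coordinates that belong to $\cS_n\setminus k$. Each of them does so with probability at most $(s-1)/(T_0-1)$.

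Hence every bin multiplies $\E\dim Z_k$ by at most $1-\gamma/K$. It follows that $\E\,r_K(\cS)\ge K(T-1)(1-e^{-N\gamma/K})$, and Lemma~\ref{le:lower} completes the proof.\hfill$\square$

\subsection{Proof of Theorem \ref{th:large}}
We need three lemmas. The first is the usual greedy bound on matchings.

\begin{lemma}\label{le:match}
Consider a random bipartite graph with sides of sizes $m_1\le m_2$ and edge probability $\rho$. Its expected matching number is at least $m_1(1-1/(\rho m_2))$.
\end{lemma}
\begin{proof}
Match the smaller side greedily. Its $i$th vertex fails with probability at most $(1-\rho)^{m_2-i+1}$. These bounds increase with $i$, and their average over $i\le m_2$ is at most $1/(\rho m_2)$.
\end{proof}

The second lemma is the converse for large $K$. Its idea is that a bin which is informative about many users must itself be crowded. For a set function $F$ on $\cI_K$, write
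\[
e_k(\cA)=F(\cA\cup k)-F(\cA\setminus k),\qquad e(\cA)=\sum_{k=1}^Ke_k(\cA).
\]

\begin{lemma}\label{le:sub}
For every large $P$ there is a submodular function $F$ with $F(\emptyset)=0$, $F\le T$, and $0\le e_k\le1$, such that for all $w\ge0$,
\begin{equation}\label{eq:twobounds}
C(P)\le\min\Big\{N\Big(1-\frac{\E F(\cS_1)}T\Big),\ w+N\,\Prb\big(e(\cS_1)>w\big)\Big\}\log Q+o(\log P).
\end{equation}
Every function with these properties satisfies $\operatorname{Var}F(\cS_1)\le T$ and, for all $x$ and all $\theta\ge0$,
\begin{equation}\label{eq:tail}
\Prb\big(e(\cS_1)>w,\ F(\cS_1)\le x\big)\le e^{\theta x}(1-\rho+\rho e^{-\theta})^w .
\end{equation}
\end{lemma}
\begin{proof}
Take $F(\cA)=\log q_\cA/\log Q$ with the data of Lemma~\ref{le:upper}. The listed properties follow from part (a) and the formula for $q_{\cA\cup k}/q_\cA$.

The function $\log\det(\bI+\cdot)$ is subadditive on positive semidefinite matrices, so we may bound groups of terms in \eqref{eq:seminorm} separately. Bin $n$ alone contributes
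\[
\log\det\Big(\bI+\bG_{\cS_n}^{-1}\sum_k|h_{n,k}|^2\bS_k\Big)\le\big(T-F(\cS_n)\big)\log Q+O(1).
\]
This gives the first bound in \eqref{eq:twobounds}.

For the second, use this estimate only for the bins with $e(\cS_n)>w$. If other bins remain, collect the columns of their matrices $\bG_{\cS_n}^{-1/2}$. Choose $T$ of these columns, $\bv_1,\dots,\bv_T$, whose determinant has the largest modulus. By Cramer's rule, every collected column is a combination of them with coefficients of modulus at most one. The remaining terms of \eqref{eq:seminorm} are therefore $\lesssim\sum_{k,j}|\bd_k\bv_j|^2$. By Hadamard's inequality, they contribute at most $\sum_{k,j}\log(1+\bv_j^\h\bS_k\bv_j)+O(1)$. Lemma~\ref{le:upper}(b) gives $\bS_k\lesssim Q^{e_k(\cS_n)}\bG_{\cS_n}$. So $\bv_j^\h\bS_k\bv_j\lesssim Q^{e_k(\cS_n)}$ if $\bv_j$ comes from bin $n$. The contribution is thus at most $Tw\log Q+O(1)$, which proves \eqref{eq:twobounds}.

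The Efron--Stein inequality \cite{BLM13} and submodularity give
\[
\operatorname{Var}F(\cS_1)\le\E\sum_{k\in\cS_1}e_k(\cS_1)^2\le\E\sum_{k\in\cS_1}e_k(\cS_1)\le\E F(\cS_1)\le T .
\]
For \eqref{eq:tail}, let $\Delta_k=e_k(\cS_1\cap\cI_{k-1})$. Then $F(\cS_1)=\sum_{k\in\cS_1}\Delta_k$, and $\sum_k\Delta_k\ge e(\cS_1)$ by submodularity. Revealing the users in order shows that
\[
e^{-\theta F(\cS_1)}\prod_k(1-\rho+\rho e^{-\theta\Delta_k})^{-1}
\]
has mean one. Jensen's inequality gives $1-\rho+\rho e^{-\theta\Delta_k}\le(1-\rho+\rho e^{-\theta})^{\Delta_k}$, and Markov's inequality yields \eqref{eq:tail}.
\end{proof}

From here on, asymptotic notation refers to the sequence of parameters. The third lemma shows that the equation count can be attained with more users than time slots.

\begin{lemma}\label{le:pack}
Suppose that $T\to\infty$, $T\le M\le K$, $M\rho\to\infty$, $N=O(M)$, and $N(1-M\rho/T)\ge M$. Then $\DoF\ge(1-o(1))M$.
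\end{lemma}
\begin{proof}
Fix an integer $t\ge2$ and $\delta\in(0,1)$. Put
\[
R=\lfloor T/t\rfloor,\qquad c=\max\big\{1,\min\{\lfloor\delta/\rho\rfloor,\lfloor M/T\rfloor\}\big\},\qquad m=\lfloor M/(Rc)\rfloor .
\]
Since $M\rho\le T$, we have $t\le m\le(2+o(1))t/\delta$. So $L=\binom mt$ is bounded. Use $M'=Rmc\ge(1-1/t)M$ users. Divide them into $R$ groups, and divide each group into $m$ clusters of $c$ users.

We choose $\bX$ in \eqref{eq:r} as follows. Each group has its own $t$ time slots, and its rows vanish outside them. All users in a cluster have the same row, and the rows of any $t$ clusters in a group form a basis of $\C^t$. This $\bX$ serves only to bound $r_{M'}$, and the transmitted signal is still Gaussian.

Call a cluster \emph{active} in a bin if the bin hears one of its users. The number $A$ of active clusters of a group is binomial. Since $c=1$ or $c\rho\le\delta$, its mean lies between $(1-\delta)mc\rho$ and $mc\rho\le M\rho/R$. This mean is eventually at most $t$, because $1-M\rho/T\ge M/N$ is bounded away from zero. Thus $\E(A-t)^+\le\sqrt t$, and each term of the sum in \eqref{eq:r} has expectation at most
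\begin{equation}\label{eq:deficit}
R\big(mc\rho-\E\min\{A,t\}\big)\le(\delta+t^{-1/2})T .
\end{equation}

The map \eqref{eq:rigid} splits as a direct sum over the slots of the different groups and the unused slots. A generic $\bH$ maximizes the ranks of all summands at once, so we may specialize $\bH$ separately for each group. Fix a group and keep only the rows of $\bD$ that belong to the other groups. Form $L$ disjoint blocks of $(1-o(1))M'/L$ of these users, indexed by the $t$-subsets $\mathcal T$ of the clusters of the fixed group. Each bin with $A\le t$ chooses uniformly a set $\mathcal T$ that contains its active clusters. Among the kept users, set its coefficients to zero outside block $\mathcal T$. Discard the other bins.

In block $\mathcal T$, use the rows of the clusters in $\mathcal T$ as a basis of $\C^t$. Reduction modulo $\spn\bX_{\cS_n}$ then deletes the coordinates of the active clusters. So each $j\in\mathcal T$ contributes the matching number between block $\mathcal T$ and the bins that chose $\mathcal T$ and in which $j$ is inactive. By symmetry, the expected number of these bins is
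\[
\frac{N\,\E(t-A)^+}{tL}\ge\frac NL\Big(1-\frac{M\rho}{Rt}\Big)\ge(1-o(1))\frac ML .
\]
Their number is binomial, and they are selected independently of the edges to block $\mathcal T$. By Lemma~\ref{le:match}, the expected matching number is at least $(1-o(1))M'/L$. Sum over $j$, $\mathcal T$, and the groups, and subtract \eqref{eq:deficit} for each bin. Lemma~\ref{le:lower} gives
\[
\DoF\ge(1-1/t-o(1))M-(\delta+t^{-1/2})N .
\]
Let $t\to\infty$ and $\delta\to0$.
\end{proof}

We now prove Theorem~\ref{th:large}. By passing to subsequences, we may assume that each case below holds along the whole sequence, and that each ratio considered is either bounded or tends to infinity.

\emph{At most $T$ users.} Let $f(M)=M(1-(M-b)^+/T)$. We first show that
\begin{equation}\label{eq:small}
d(M)\ge f(M)-o(M)\qquad\text{for }M\le\min\{N,T\}.
\end{equation}
Lemma~\ref{le:match} gives $\nu_M\sim M$. It remains to see that $\nu'_M\ge\min\{M,b\}-o(T)$. This is trivial if $b=o(T)$. Otherwise, $(1+o(1))b$ bins do not hear user $1$ with high probability, and $\rho b\ge\frac12\min\{N\rho,b\}\to\infty$. So Lemma~\ref{le:match} applies again.

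\emph{The case $b\le T$.} For $M\le T$,
\[
d(M)\le(1-M/T)\min\{M,N\}+(M/T)\min\{M,b\}.
\]
The right side equals $f(M)$ for $M\le N$ and is nonincreasing for $M\ge N$. The function $f$ increases up to $(T+b)/2$ and then decreases. Hence $d^\star\le f(M^\star)=\bar d$. Also $\nu'_K\le\min\{K,b\}=f(\min\{K,b\})\le\bar d$. Theorem~\ref{th:exact} gives $\DoF\le\bar d$. Since $\bar d\ge M^\star/2$, the matching lower bound follows from \eqref{eq:small} with $M=\lfloor M^\star\rfloor$.

\emph{The case $b>T$: converse.} The function $\Lambda$ is the Chernoff exponent
\[
\Lambda(M)=\sup_{\theta\ge0}\big[-\theta T-M\log(1-\rho+\rho e^{-\theta})\big].
\]
It is convex and increasing, it vanishes at $T/\rho$, and it satisfies $\Lambda(M)\ge(M\rho-T)^2/(2M\rho)\ge M\rho/2-T$. Consequently $M^\circ\sim T/\rho$ if $\log(1+\alpha)=o(T)$, and in all cases
\begin{equation}\label{eq:Mcirc}
M^\circ/N\le2\big(1+\log(1+\alpha)\big)/\alpha .
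\end{equation}
Put $\hat M=(1/N+1/M^\circ)^{-1}$ and $\bar M=N/(1+\alpha)$. Then $\hat M\ge\bar M>T$. Moreover, $\hat M\sim\bar M$ if $\alpha$ is bounded, and $\hat M\sim M^\circ$ if $\alpha\to\infty$. Since $\DoF\le K$, it suffices to prove $\DoF\le(1+o(1))\hat M$. Fix $\epsilon\in(0,1)$. The estimates below are uniform in the function $F$ of Lemma~\ref{le:sub}.

Suppose that $\alpha$ is bounded, so that $N=O(\bar M)$. If $\E F(\cS_1)\ge\rho\bar M-\epsilon T$, the first bound in \eqref{eq:twobounds} is at most $\bar M+\epsilon N$. Otherwise, put $x=\rho\bar M-\epsilon T/2$. Chebyshev's inequality gives $\Prb(F(\cS_1)>x)\le4/(\epsilon^2T)$. Use \eqref{eq:tail} with $w=\bar M$ and $\theta=\epsilon/2$, together with $\rho\bar M\le T$ and $1-\rho+\rho e^{-\theta}\le e^{-\rho(\theta-\theta^2/2)}$. This gives
\[
\Prb\big(e(\cS_1)>\bar M\big)\le4/(\epsilon^2T)+e^{-\epsilon^2T/8}.
\]
The second bound in \eqref{eq:twobounds} is then $\bar M+o(N)$.

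Suppose that $\alpha\to\infty$, and take $w=(1+\epsilon)M^\circ$. By \eqref{eq:tail} with $x=T$, we have $\Prb(e(\cS_1)>w)\le e^{-\Lambda(w)}$. Convexity gives
\[
\Lambda(w)\ge\Lambda(M^\circ)+\Lambda\big((1+\epsilon)T/\rho\big)\ge\log(1+\alpha)+\epsilon^2T/4 .
\]
Hence $Ne^{-\Lambda(w)}\le\bar Me^{-\epsilon^2T/4}=o(M^\circ)$, and \eqref{eq:twobounds} gives $\DoF\le(1+\epsilon+o(1))M^\circ$. Letting $\epsilon\to0$ proves the converse.

\emph{The case $b>T$: achievability.} Let $M=\min\{K,\lfloor(1-\epsilon)\hat M\rfloor\}$. It suffices to show that $\DoF\ge(1-o(1))M$. If $M\le T$, this is \eqref{eq:small}. So assume that $M>T$.

If $N/M$ is bounded, then $\alpha$ is bounded by \eqref{eq:Mcirc}. Hence eventually $M\le\bar M$, which is the inequality $N(1-M\rho/T)\ge M$. Also $M\rho\to\infty$, so Lemma~\ref{le:pack} applies.

If $N/M\to\infty$, we apply Theorem~\ref{th:finite} to $M$ users and show that $N\gamma/M\to\infty$. When $M\rho\le(1-\epsilon)T$, \eqref{eq:gamma} eventually gives $N\gamma/M\ge\frac\epsilon4\min\{N/M,N\rho\}\to\infty$. When $M\rho>(1-\epsilon)T$, we have $\alpha\to\infty$. Put $\rho'=(1-\epsilon)T/M<\rho$. The relative entropy of the binomial law with parameters $(M,\rho')$ with respect to that with parameters $(M,\rho)$ is
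\[
(1-\epsilon)\Lambda\big(M/(1-\epsilon)\big)\le(1-\epsilon)\log(1+\alpha).
\]
The event $1\le B\le(1-\epsilon/2)T$ has probability $1-o(1)$ under the first law. By the data processing inequality, it eventually has probability at least $\alpha^{-(1-\epsilon/2)}$ under the second. Therefore $\gamma\ge\frac\epsilon2\alpha^{-(1-\epsilon/2)}$, and \eqref{eq:Mcirc} gives
\[
\frac{N\gamma}M\ge\frac{\epsilon\,\alpha^{\epsilon/2}}{4(1+\log(1+\alpha))}\to\infty .
\]
This completes the proof of Theorem~\ref{th:large}.\hfill$\square$

\section{Conclusions}
We studied the sum DoF of the sparse massive MIMO uplink without channel state information. For $K\le T$, we determined it exactly for every array size and sparsity level, and Gaussian signaling by a subset of the users is optimal. For general $K$, we showed that $K(1-1/T)$ is an upper bound that is approached exponentially fast in $N$, and we found the optimal DoF to first order for large $T$ and $N\rho$. These are capacity results, and they do not provide a low-complexity receiver.

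We conjecture that $\DoF=\max_{M\le K}\E\,r_M(\cS)/T$ for all parameters. Theorem~\ref{th:exact} proves this for $K\le T$ and for $N(1-\rho)\le d^\star$. Theorem~\ref{th:large}, whose lower bounds all come from Lemma~\ref{le:lower}, proves it up to a factor $1+o(1)$. We have not proved the exact equality in the remaining cases with $K>T$.

\end{document}
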